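\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The critical exponent for the Boussinesq equation]{The critical exponent for decay and scattering\\ of the generalized Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

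\begin{abstract}
We determine the critical power for the decay and the scattering of small, localized solutions to the generalized Boussinesq equation with a nonsmooth nonlinearity. In space dimension $n=1,2,3$, and for radial solutions in every higher dimension, it is $1+2/n$. This is strictly below the Strauss exponent, which is reached by dispersive estimates. The equation has no Lorentz, Galilean or scaling invariance, and in their place we use a vector field that moves with the phase velocity.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we find the powers $\alpha$ for which small, localized solutions to the generalized Boussinesq equation
\begin{equation}\label{NBQ}\tag{NBQ}
\begin{cases}
u_{tt}+Au+A^2u=Af(u), & t>0,\ x\in\R^n,\\
(u,u_t)(0,x)=(u_0,u_1)(x),
\end{cases}
\end{equation}
behave for large time like solutions to the linear equation. Here $A=-\Delta$, the functions $u$ and $f$ are real, and
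\begin{equation}\label{f1}
f(0)=0,\qquad |f(a)-f(b)|\le C|a-b|\,(|a|+|b|)^{\alpha-1}.
\end{equation}
In space dimension $n=3$ we also use the condition
\begin{equation}\label{f2}
f\in\mathcal C^2(\R\setminus\{0\}),\qquad |f''(a)|\le C|a|^{\alpha-2}.
\end{equation}
Both hold for $\pm|u|^\alpha$ and $\pm|u|^{\alpha-1}u$. After a linear change of variables, $A$ may be any homogeneous, second order, positive elliptic differential operator with constant coefficients.

\subsection{The Strauss exponent}

The conservation of energy makes small solutions global for all energy-subcritical powers, see \cite{Linares,CGS}. The role of the power is therefore to decide how they behave. In space dimension $n=1$, decay and scattering for sufficiently high powers go back to Linares and Scialom \cite{LSc} and Liu \cite{Liu}. Cho and Ozawa \cite{CO} reached, in every dimension, the range above the Strauss exponent \cite{Strauss},
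\[ \alpha>\gamma(n)=\frac{n+2+\sqrt{n^2+12n+4}}{2n}, \]
under a vanishing condition on the data at zero frequency if $n=1$. D'Abbicco, Ebert and Lagioia \cite{DEL} recently derived $L^p-L^q$ estimates for a wide class of wave-type equations and extended this result to anisotropic operators $A$.

The number $\gamma(n)$ is called the critical exponent of \eqref{NBQ} in \cite{DEL,AE}. As far as we know, no scattering result has been published for fractional powers $\alpha<\gamma(n)$. Scattering in the energy space, as in \cite{CGS,LWZ}, requires larger powers. The result in \cite{MPP} holds for all powers when $n=1$, but it only concerns the interior of the light cone.

\subsection{The critical exponent}

We show that the threshold for localized data is $1+2/n$.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $n=1$ & $n=2$ & $n=3$ & $n\ge4$\\ \hline
Strauss exponent & $(3+\sqrt{17})/2$ & $1+\sqrt2$ & $2$ & $1+4/n+O(n^{-2})$\\
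critical exponent & $3$ & $2$ & $5/3$ & $1+2/n$ (radial data)\\ \hline
\end{tabular}
\end{center}
If $\alpha>1+2/n$ and $n\le3$, small Schwartz data with $\int u_1\,dx=0$ generate solutions which decay at the linear rate and scatter in the energy space (Theorem~\ref{thm1}). No further vanishing condition is needed when $n=1$. The same holds for radial data and energy-subcritical powers when $n\ge4$ (Theorem~\ref{thm2}). If $f=\pm|u|^{\alpha-1}u$ and $1<\alpha\le1+2/n$, only the zero solution has this behavior (Theorem~\ref{thm3}).

We do not treat nonradial data in dimension $n\ge4$, nor the viscous models and the nondifferential operators $A$ considered in \cite{DEL}.

\subsection{The method}

The exponent $1+2/n$ has been reached in low dimension for the Schr\"odinger \cite{GOV}, Klein-Gordon \cite{LS,HN2} and generalized KdV \cite{HN1} equations. Those proofs use a Galilean, Lorentz or scaling symmetry. Its generator commutes with the linear equation and also obeys the chain rule, as in Klainerman's method \cite{Kl}. Equation \eqref{NBQ} has none of these symmetries. For polynomial nonlinearities one may turn to normal forms \cite{Sh} and space-time resonances \cite{GMS}, as was done in \cite{GNT2} for the three-dimensional Gross-Pitaevskii equation, whose dispersion relation is that of \eqref{NBQ}. A fractional power, however, has no multilinear expansion.

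We assign the two roles of a symmetry to two different operators. The first, $W$, commutes with the linear flow, but is nonlocal. The second, $X$, is a real vector field. It differentiates along the crests of the wave, whose speed at $(t,x)$ is the phase velocity of the frequency with group velocity $x/t$. It does not commute with the equation. Up to rotations and harmless terms, we prove that $W$ controls $X$ on the solution, and that $X$ controls $W$ on the source, modulo a total time derivative. The latter fact comes from the algebraic identity \eqref{key}. It performs a normal form transformation on all the harmonics of $f(u)$ at once, using only one derivative of $f$.

The other ingredients are adapted from the literature. The comparison between functions of $x/t$ and of the group velocity is customary in scattering theory \cite{DG}. The smoothing estimates are of Kato type \cite{KPV}. The pointwise bounds for $n=1$ are modeled on \cite{HN1}. For $n=3$ we use the fact that $|u|^\alpha$ may have more than $\alpha$ derivatives in $L^2$, a phenomenon which goes back to \cite{BM}. The proof of Theorem~\ref{thm3} follows the scheme of \cite{Gl,Barab}.

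\subsection{Notation}

\begin{notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $\jb{x}=\sqrt{1+|x|^2}$, $a\wedge b=\min\{a,b\}$ and $D=-i\nabla$. We put
\[ \rho=|\xi|,\qquad y=x/t,\qquad \omega=\rho\jb\rho,\qquad U=\rho/\jb\rho, \]
and we often use the same letter for a function of $\xi$ and for its Fourier multiplier.
\end{notation}

\begin{notation}
For $N\in2^{\mathbb Z}$, $P_N$ is a smooth radial Littlewood-Paley projection on $N/2\le\rho\le2N$. We put $N_-=N\wedge1$ and $N_+=\max\{N,1\}$. We measure low frequencies by the norm
\[ \|g\|_B=\|g\|_2+\sup_{N<1}N^{-s}\|P_Ng\|_2,\qquad s=\begin{cases}1/2,& n=1,\\ 1,& n\ge2.\end{cases} \]
It is invariant under $e^{it\omega}$, and $\|U^sg\|_B\lesssim\|g\|_2$. We set $q_1=4$, $q_2=\infty$, and $q_n=2n/(n-2)$ for $n\ge3$.
\end{notation}

\begin{notation}
$\cM$ is the class of $E\in\mathcal C^\infty(\R^n\setminus\{0\})$ with $|\partial^\gamma E(\xi)|\le C_\gamma|\xi|^{-|\gamma|}$ for all $\gamma$. $\cO^k$ is the class of $b\in\mathcal C^\infty(\R^n)$ with $|\partial^\gamma b(y)|\le C_\gamma\jb y^{k-|\gamma|}$ for all $\gamma$.
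\end{notation}

\subsection{Multiplier theorems and linear estimates}

We rely on the following known results.

\begin{thm}[Weighted Mikhlin-H\"ormander theorem, see \cite{KW}]\label{thmA}
A multiplier $E\in\cM$ is bounded on $L^q$ for $1<q<\infty$, and on $L^2(a\,dx)$ for any Muckenhoupt weight $a\in A_2$. Its norm is at most $C\max_{|\gamma|\le n+2}C_\gamma$, where $C$ depends only on $n$ and on $q$, or on the $A_2$ constant of $a$.
\end{thm}

\begin{thm}[Christ-Kiselev lemma \cite{CK}]\label{thmB}
Let $h\mapsto\int K(t,t')h(t')\,dt'$ be bounded from $L^a(\R,B_1)$ to $L^b(\R,B_2)$, where $B_1,B_2$ are Banach spaces and $a<b$. Then $h\mapsto\int_{t'<t}K(t,t')h(t')\,dt'$ is bounded between the same spaces.
\end{thm}

\begin{thm}[Dispersive and Strichartz estimates, see \cite{CO,GNT1,DEL}]\label{thmC}
For $t>0$,
\[ \|e^{-it\omega}P_Ng\|_\infty\lesssim t^{-\frac n2}N_-^{\frac{n-2}2}\|g\|_1. \]
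If $n\ge3$, $q=q_n$ and $(\partial_t+i\omega)z=h$, then
$\|z\|_{L^\infty L^2\cap L^2L^q}\lesssim\|z(0)\|_2+\|h\|_{L^1L^2+L^2L^{q'}}$.
\end{thm}

\subsection{Plan of the paper}

\begin{itemize}
\item In \S\ref{sec:fields}, we construct the two families of operators and compare them;
\item in \S\ref{sec:linear}, we derive pointwise and smoothing estimates with matching weights;
\item in \S\ref{sec:results}, we state the results for \eqref{NBQ};
\item in \S\ref{sec:proof1}, \S\ref{sec:proof2} and \S\ref{sec:proof3}, we prove Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, respectively.
\end{itemize}

\section{Vector fields adapted to the phase velocity}\label{sec:fields}

With $v=u+i\omega^{-1}u_t$, problem \eqref{NBQ} becomes
\begin{equation}\label{eqv}
(\partial_t+i\omega)v=iUF,\qquad F=f(u),\quad u=\Re v,\qquad v(0)=v_0=u_0+i\omega^{-1}u_1.
\end{equation}
Then $u_t=\Re(-i\omega v)$, and $\|v\|_{H^1}^2=\|u\|_{H^1}^2+\||D|^{-1}u_t\|_2^2$ is the squared energy norm. The group velocity is $G(\xi)=\nabla\omega=\omega'\xi/\rho$. A direct computation gives
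\begin{equation}\label{group}
\omega'=2\jb\rho-\jb\rho^{-1}\ge1+U^2,\qquad \omega''\sim U,\qquad G=2\xi+G^0,\quad G^0\in\cM.
\end{equation}

\subsection{The commuting operators}

Let $S=x\cdot\nabla$, $\Omega_{jk}=x_j\partial_k-x_k\partial_j$, and
\[ J=e^{-it\omega}\,x\,e^{it\omega}=x-tG(D),\qquad W=e^{-it\omega}Se^{it\omega}=J\cdot\nabla=S-it\rho\omega'. \]
We denote by $\cG$ the family formed by $I,\partial_j,\Omega_{jk},W$, together with $\Omega_{jk}^2$ if $n=3$. Its elements commute with $\partial_t+i\omega$. Sums $\sum_\Gamma$ run over $\cG$.

On the Fourier side we have $\rho^2\partial_{\xi_j}=\xi_j\,\xi\cdot\nabla_\xi+\sum_l\xi_l(\xi_l\partial_{\xi_j}-\xi_j\partial_{\xi_l})$. After conjugation by $e^{it\omega}$, this gives
\begin{equation}\label{Jd}
J_j\partial_k=\sum_\Gamma E_\Gamma(D)\,\Gamma,\qquad\text{for some } E_\Gamma\in\cM.
\end{equation}

\subsection{The local vector fields}

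By \eqref{group}, a wave with group speed $|y|>1$ has phase speed
\[ c(y)=\frac{|y|+\sqrt{|y|^2+8}}4,\qquad\text{that is,}\quad 2c^2-1=c|y|. \]
We use this formula for all $y$. We fix a real, radial $\mu\in\mathcal C^\infty(\R^n)$ with $\mu=c/|y|$ for $|y|\ge1/4$. Then $\mu-\frac12\in\cO^{-2}$, and
\begin{equation}\label{mu}
\mu(G(\xi))=m(\xi):=\frac{\omega}{\rho\omega'}=\frac{1+\rho^2}{1+2\rho^2}.
\end{equation}
We also fix a real, radial $\chi\in\mathcal C_c^\infty(\{|y|<1\})$ with $\chi=1$ for $|y|\le1/2$, and we define
\[ X=t\partial_t+\mu(y)\,S,\qquad T_j=t\chi(y)\,\partial_j,\qquad \cZ=\{I,X,T_j,\Omega_{jk}\}. \]
For $Z\in\cZ$, let $Z^\omega$ be the operator in $x$ obtained by replacing $\partial_t$ with $-i\omega$. If $v$ solves \eqref{eqv} and $u$ is locally $H^1$ in $(t,x)$, the chain rule and \eqref{f1} give
\begin{equation}\label{chain}
|ZF|\lesssim|u|^{\alpha-1}|Zu|,\qquad Zu=\Re(Z^\omega v).
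\end{equation}

\subsection{The weight}

For $t\ge2$ we put $\lambda(t,x)=\big(t^{-2/3}+1\wedge\big||y|-1\big|\big)^{1/2}$ and
\[ w(t,x)^2=\begin{cases}1/\lambda,& n=1,\\ 1,& n=2,\\ 1+t/\jb x,& n\ge3.\end{cases} \]
If $n=1$, then $w^2\sim1+\sum_\pm t^{1/2}(t^{1/3}+|x\pm t|)^{-1/2}$. In all cases, $w^2$ is comparable to a sum of $A_1$ weights whose constants do not depend on $t$. Hence $w^{\pm2}\in A_2$ uniformly in $t$. Moreover,
\begin{equation}\label{temperate}
1\lesssim w\lesssim t^{1/2},\qquad w(t,x+z)\lesssim\jb z\,w(t,x).
\end{equation}

\subsection{Comparison between the two families}

\begin{lemma}\label{lem:primal}
Let $t\ge2$, and let $\|\cdot\|$ be either $\|w\,\cdot\|_2$ or $\|\cdot\|_q$, with $1<q<\infty$. If $g\in H^2$ and $Sg,\Omega_{jk}g\in L^2$, then
\[ \|Z^\omega g\|\lesssim\sum_\Gamma\|\Gamma g\|,\qquad Z\in\cZ, \]
uniformly in $t$.
\end{lemma}

\begin{proof}
Since $|G|>1$, we have $\chi(G)=0$. By \eqref{mu}, $i\omega=\sum_jG_j\mu(G)\partial_j$. Setting $\nu_j(y)=y_j(\mu(y)-\frac12)\in\cO^{-1}$, we get
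\[ T_k=t\big(\chi(y)-\chi(G)\big)\partial_k,\qquad X^\omega=\tfrac12W+\sum_jt\big(\nu_j(y)-\nu_j(G)\big)\partial_j. \]
So it is enough to estimate $t(\varphi(y)-\varphi(G))\partial_kg$ for $\varphi\in\cO^{-1}$.

Since $\varphi$ has negative order, a dyadic decomposition shows that $\varphi(y)=\int e^{iz\cdot y}\check\varphi(z)\,dz$, with $\jb z^L\check\varphi\in L^1$ for every $L$. We differentiate $e^{i(1-\theta)z\cdot y}e^{i\theta z\cdot G(D)}$ with respect to $\theta$, and we move $J$ to the right. This gives
\[ t\big(e^{iz\cdot y}-e^{iz\cdot G}\big)\partial_kg=i\int_0^1e^{i(1-\theta)z\cdot y}\,e^{i\theta z\cdot G}\big(z\cdot J-\theta\,z\cdot(\nabla G)(D)z\big)\partial_kg\,d\theta. \]
The computation is valid when $\hat g\in\mathcal C_c^\infty(\R^n\setminus\{0\})$, and the identity extends to our $g$ by density.

By \eqref{group}, $e^{i\theta z\cdot G}$ is the translation by $2\theta z$ composed with $e^{i\theta z\cdot G^0}$. By Theorem~\ref{thmA} and \eqref{temperate}, its norm is $O(\jb z^{n+3})$. The term $J\partial_kg$ is controlled by \eqref{Jd}. Finally, $\xi_k\nabla G=2\xi_kI+\xi_k\nabla G^0$, and $\xi_k\nabla G^0\in\cM$. Integration against $\check\varphi$ ends the proof.
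\end{proof}

The next lemma goes in the opposite direction. It holds for an arbitrary function $F$.

\begin{lemma}\label{lem:dual}
There are finitely many $E_l,E'_l\in\cM$, $b_l,b'_l\in\cO^0$ and $Z_l\in\cZ$ such that
\begin{equation}\label{dual}
WF=\sum_lE_l(D)\big(b_l(y)Z_lF\big)+(\partial_t+i\omega)\sum_lE'_l(D)\big(t\,b'_l(y)F\big),\qquad t>0,
\end{equation}
whenever $F,\partial_tF,\nabla F,SF,\Omega_{jk}F$ belong to $L^\infty_{\rm loc}((0,\infty),L^2)$.
\end{lemma}

\begin{proof}
We first show that $W$ is a finite sum
\begin{equation}\label{left}
W=\sum b(y)\,Z^\omega E(D),\qquad b\in\cO^0,\quad Z\in\cZ\setminus\{I\},\quad E\in\cM.
\end{equation}
All functions of $x$ in \eqref{left} stand to the left of all Fourier multipliers, so this is an identity between symbols.

For $\chi W$ we simply have
\[ \chi W=\chi X^\omega m^{-1}+\sum_jy_jT_j-\sum_j\mu y_jT_jm^{-1}, \]
where $y_j$ may be cut off outside the support of $\chi$.

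Now let $|y|\ge1/2$ and $e=y/|y|$. After division by $it$, the symbols of $W$, $X^\omega$ and $\Omega_{jk}$ are
\[ y\cdot\xi-\omega/m,\qquad c\,e\cdot\xi-\omega,\qquad y_j\xi_k-y_k\xi_j. \]
Since $\mu=c^2/(2c^2-1)$ and $2c^2-1=c|y|$, we find
\[ \Big(y\cdot\xi-\frac\omega m\Big)-\frac{c\,e\cdot\xi-\omega}m=(y\cdot\xi)\Big(1-\frac\mu m\Big)=(y\cdot\xi)\,\frac{c^2-\jb\rho^2}{c|y|\jb\rho^2}=\frac{e\cdot\xi}{c\,\omega^2}\,(c^2\rho^2-\omega^2). \]
We insert Lagrange's identity $\rho^2=(e\cdot\xi)^2+\sum_{j<k}(e_j\xi_k-e_k\xi_j)^2$, and we obtain
\begin{equation}\label{key}
\begin{split}
y\cdot\xi-\rho\omega'&=\Big(\frac1m+\frac{(e\cdot\xi)^2}{\omega^2}+\frac{e\cdot\xi}{c\,\omega}\Big)(c\,e\cdot\xi-\omega)\\
&\qquad+\mu\sum_{j<k}\frac{(e\cdot\xi)(e_j\xi_k-e_k\xi_j)}{\omega^2}\,(y_j\xi_k-y_k\xi_j).
\end{split}
\end{equation}
The multipliers $1/m$ and $\xi_j/\omega$ are in $\cM$. The functions $e$, $1/c$ and $\mu$ satisfy the bounds of $\cO^0$ on the support of $1-\chi$. This proves \eqref{left}.

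We now take adjoints in $L^2(\R^n)$. We have $W^*=-W-n$, and $(Z^\omega)^*=-Z^\omega+d_Z(y)$ for some $d_Z\in\cO^0$. Therefore
\[ WF=-nF+\sum\bar E(D)\,(Z^\omega-d_Z)(\bar bF) \]
in $H^{-2}$, as one sees by testing against functions with Fourier transform in $\mathcal C_c^\infty(\R^n\setminus\{0\})$. If $Z\ne X$, then $Z^\omega=Z$, whereas
\[ X^\omega(\bar bF)=X(\bar bF)+\bar bF-(\partial_t+i\omega)(t\bar bF). \]
Each $Z\in\cZ$ maps functions of $y$ in $\cO^0$ to functions of $y$ in $\cO^0$; for instance, $Xb=(\mu-1)\,y\cdot\nabla b$. So Leibniz' rule gives \eqref{dual}.
\end{proof}

When $n=3$ we shall apply two rotations to $f(u)$, even though $\alpha<2$.

\begin{lemma}\label{lem:second}
Assume \eqref{f1} and \eqref{f2}, with $3/2<\alpha<2$. Let $u$ be real and bounded, with $u,\Omega_{jk}^2u\in L^2$. Then $\Omega_{jk}^2f(u)\in L^2$, and for any bounded radial function $b$,
\[ \|b\,\Omega_{jk}^2f(u)\|_2\lesssim\|b\,|u|^{\alpha-1}\Omega_{jk}^2u\|_2. \]
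\end{lemma}

\begin{proof}
The function $b$ is constant on the orbits of $\Omega_{jk}$. So it is enough to prove the inequality on the circle, with $b=1$ and $u\in H^2$.

For $\tau>0$, let $k(a)=(a^2+\tau)^{\alpha-2}$ and $K(a)=\int_0^ak$. Since $2\alpha-4>-1$, we have $|K(a)|\lesssim|a|^{2\alpha-3}$, uniformly in $\tau$. An integration by parts gives
\[ \int k(u)(u')^4=-3\int K(u)(u')^2u''\lesssim\Big(\int k(u)(u')^4\Big)^{\frac12}\big\|(u^2+\tau)^{\frac{\alpha-1}2}u''\big\|_2. \]
As $\tau\to0$, we get $\||u|^{\alpha-2}(u')^2\|_{L^2(\{u\ne0\})}\lesssim\||u|^{\alpha-1}u''\|_2$. This bounds both terms in $(f(u))''=f'(u)u''+f''(u)(u')^2$. The last formula is justified by cutting off $f''$ near $0$ and using dominated convergence.
\end{proof}

\section{Stationary phase and smoothing lemmas}\label{sec:linear}

\begin{lemma}\label{lem:decay}
Let $t\ge2$ and $M=\sum_\Gamma\|\Gamma v\|_B<\infty$, where $v$ is a function of $x$. Then
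\begin{equation}\label{Lq}
\|v\|_q\lesssim Mt^{-n(\frac12-\frac1q)},\qquad 2\le q<q_n.
\end{equation}
If $n\le3$, then for every $\delta>0$ and all $x$,
\begin{equation}\label{pointwise}
|v|\lesssim Mt^{-\frac13},\qquad |v|\lesssim Mt^{-\frac n2+\delta}w^n.
\end{equation}
If $n\ge4$ and $v$ is radial, \eqref{pointwise} holds for $|x|\ge1$. If $n=1$, we also have
\begin{equation}\label{airy}
\|wv\|_2+\|w^3\partial_xv\|_2\lesssim M(\log t)^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_N=P_Nv$, $g_N=e^{it\omega}v_N$ and $\phi_N=\hat g_N$. The identity which precedes \eqref{Jd} gives
\begin{equation}\label{profile}
\|\jb{Nx}g_N\|_2\sim\|\phi_N\|_2+N\|\nabla\phi_N\|_2\lesssim MN_-^s.
\end{equation}
Let $\sigma=1/2-1/q$, with $n\sigma<1$. By H\"older's inequality, $\|g_N\|_{q'}\lesssim N^{-n\sigma}\|\jb{Nx}g_N\|_2$. Interpolating Theorem~\ref{thmC} with the $L^2$ bound, we find
\begin{equation}\label{dyadic}
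\|v_N\|_q\lesssim Mt^{-n\sigma}N_-^{s-2\sigma}N_+^{-n\sigma}.
\end{equation}
This is summable for $2<q<q_n$, and \eqref{Lq} follows.

\emph{The case $n=1$.} By \eqref{profile}, $N^{-1}\|\phi_N\|_1+\|\phi_N'\|_1\lesssim MN_+^{-1/2}$. On each half-line, the phase $\Phi=y\xi-\omega$ has monotone derivative and $|\Phi''|\sim N_-$. Van der Corput's lemma gives
\[ |v_N|\lesssim MN_+^{-\frac12}\big(N\wedge(tN_-)^{-\frac12}\big). \]
We claim that if $N<1$, and $N\ll\lambda$ or $N\gg\lambda$, then
\begin{equation}\label{nonstat}
|v_N|\lesssim M\big(N\wedge t^{-1}(N+\lambda)^{-2}\big).
\end{equation}
If $N\ll\lambda\sim t^{-1/3}$, this reduces to $|v_N|\lesssim MN$. In the remaining cases $|\Phi'|\gtrsim(N+\lambda)^2$, because $\omega'-1\sim N^2$, and we use van der Corput's lemma of order one.

It follows that $|v_N|\lesssim Mt^{-1/2}N^{1/2}(N+\lambda)^{-1}$ for all $N$. Summing, we get
\[ |v|\lesssim M(t\lambda)^{-\frac12}\le Mt^{-\frac13}, \]
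which is \eqref{pointwise}.

The dyadic bounds also hold for $\partial_xv_N$, with an extra factor $N$. Assume that $\lambda\le1/2$. Then $|y|\le5/4<\omega'(1/2)$, so that $|\Phi'|\gtrsim N$ and $|\partial_xv_N|\lesssim Mt^{-1}N^{-1/2}$ for $N\ge1$. Using \eqref{nonstat} for $\lambda\ll N<1$, and $t\lambda^3\ge1$, we obtain
\[ |\partial_xv|\lesssim M\big(t^{-\frac12}\lambda^{\frac12}+(t\lambda)^{-1}\big)\lesssim Mt^{-\frac12}\lambda^{\frac12}. \]
Thus $w^2|v|^2+w^6|\partial_xv|^2\lesssim M^2/(t\lambda^2)$ on the set $\{\lambda\le1/2\}$, and the integral over this set is $O(M^2\log t)$. Elsewhere $w\sim1$. This proves \eqref{airy}.

\emph{The case $n=2$.} By \eqref{dyadic} and Bernstein's inequality, $\|v_N\|_\infty\lesssim Mt^{-2\sigma}N_-^{2-4\sigma}N_+^{1-4\sigma}$. We sum, with $\sigma<1/2$ close to $1/2$.

\emph{The case $n=3$.} The same argument with $q=5$ gives $\|v_N\|_\infty\lesssim Mt^{-9/10}N_-N_+^{-3/10}$. This proves the first bound in \eqref{pointwise}, and the second one for $|x|\le1$. It also shows that the frequencies $N\notin[t^{-1},t^2]$ contribute $O(Mt^{-3/2})$. Let $r=|x|\ge1$ and $R=r\wedge t$. Since $R^{-1}\lesssim t^{-1}w^2$, it remains to prove
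\begin{equation}\label{three}
|v_N(x)|\lesssim MR^{-\frac32}(\log t)^{\frac12},\qquad t^{-1}\le N\le t^2.
\end{equation}

Let $\Pi_\ell$ be the projection on the spherical harmonics of degree $\ell$. We recall that $\|\Pi_\ell h\|_{L^\infty(S^2)}\lesssim\jb\ell^{1/2}\|\Pi_\ell h\|_{L^2(S^2)}$ and that $\Delta_{S^2}=\sum_{j<k}\Omega_{jk}^2$. We split the harmonics at $\ell(\ell+1)=RN$.

For $h=(1-\Delta_{S^2})v_N$, integration along rays gives
\[ r^2\|h(r\,\cdot)\|^2_{L^2(S^2)}\le2\|h\|_2\|\nabla h\|_2\lesssim NM^2. \]
So the harmonics with $\ell(\ell+1)>RN$ contribute at most
\[ C\Big(\sum_{\ell(\ell+1)>RN}\jb\ell^{-3}\Big)^{\frac12}r^{-1}N^{\frac12}M\lesssim Mr^{-1}R^{-\frac12}. \]

For $\ell(\ell+1)\le RN$ we use the formula
\[ \Pi_\ell v_N(r\theta)=Ci^\ell\int_0^\infty e^{-it\omega}j_\ell(r\rho)\,\Pi_\ell\phi_N(\rho\theta)\,\rho^2\,d\rho. \]
The spherical Bessel function is given by
\[ zj_\ell(z)=\Re\big(e^{iz}p_\ell(z)\big),\qquad p_\ell(z)=(-i)^{\ell+1}\sum_{k=0}^\ell\frac{(\ell+k)!}{k!\,(\ell-k)!}\Big(\frac i{2z}\Big)^k. \]
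We have $(\ell+k)!/(\ell-k)!\le(\ell(\ell+1))^k$ and $2r\rho\ge\ell(\ell+1)$. Hence $|p_\ell(z)|+|zp_\ell'(z)|\lesssim1$ at $z=r\rho$, uniformly in $\ell$. Therefore
\[ \Pi_\ell v_N(r\,\cdot)=r^{-1}\sum_\pm\int e^{i(\pm r\rho-t\omega)}\beta_\pm(\rho)\,d\rho, \]
where $\beta_\pm$ takes values in $L^2(S^2)$ and is supported in $[N/2,2N]$. By \eqref{profile} and the bound on $\Omega_{jk}^2v$, there are sequences $a_\ell,a'_\ell$ such that
\[ \|\beta_\pm\|_{L^2}\lesssim\jb\ell^{-2}a_\ell,\quad \|\beta_\pm'\|_{L^2}\lesssim a'_\ell,\qquad \sum_\ell a_\ell^2\lesssim M^2N_-^2,\quad \sum_\ell(a'_\ell)^2\lesssim M^2. \]
By van der Corput's lemma, $|\int_{N/2}^{2N}e^{i(z\rho-t\omega)}d\rho|\lesssim(tN_-)^{-1/2}$ for all $z\in\R$. Fourier inversion in $\rho$ then gives
\begin{equation}\label{carlson}
\Big\|\int e^{i(\pm r\rho-t\omega)}\beta\,d\rho\Big\|\lesssim(tN_-)^{-\frac12}\|\hat\beta\|_{L^1}\lesssim(tN_-)^{-\frac12}\|\beta\|_{L^2}^{\frac12}\|\beta'\|_{L^2}^{\frac12}.
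\end{equation}
So the harmonics with $\ell(\ell+1)\le RN\le t^3$ contribute at most
\[ Cr^{-1}(tN_-)^{-\frac12}\sum_{\ell^2\le t^3}\jb\ell^{-\frac12}(a_\ell a'_\ell)^{\frac12}\lesssim Mr^{-1}t^{-\frac12}(\log t)^{\frac12}. \]
This proves \eqref{three}.

\emph{The radial case $n\ge4$.} The Bessel function satisfies $z^{1/2}\mathcal J_{n/2-1}(z)=\sum_\pm e^{\pm iz}p_\pm(z)$, with $|p_\pm|+|zp'_\pm|\lesssim1$ for $z>0$. We apply \eqref{carlson}, or the Cauchy-Schwarz inequality, to $\beta_\pm=p_\pm(r\rho)\rho^{(n-1)/2}\phi_N$. This gives
\[ |v_N(x)|\lesssim Mr^{-\frac{n-1}2}\big((tN_+)^{-\frac12}\wedge N^{\frac32}\big). \]
Hence $|v(x)|\lesssim Mr^{-(n-1)/2}t^{-1/2}\log t$, which implies \eqref{pointwise} for $r\ge1$.
\end{proof}

By \eqref{pointwise}, $|v|^{2/n}$ is essentially bounded by $w^2/t$. The next lemma shows that the linear flow can absorb a potential which is slightly smaller than this.

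\begin{lemma}\label{lem:smoothing}
Let $\delta>0$, and let $(\partial_t+i\omega)z=U\cR$ on $[2,T]$. Then
\[ \sup_{[2,T]}\|z\|_B+\|t^{-\frac12-\delta}wz\|_{L^2L^2}\lesssim\|z(2)\|_B+\|t^{\frac12+\delta}w^{-1}\cR\|_{L^2L^2}, \]
uniformly in $T$. If $n\ge3$ and $q=q_n$, we may add $\|z\|_{L^2L^q}$ to the left-hand side. In this case we may also add a source $U\cR'$ to the equation, and $\|\cR'\|_{L^2L^{q'}}$ to the right-hand side.
\end{lemma}

\begin{proof}
We claim that, for $\tau\ge2$,
\begin{equation}\label{kato}
\int_\tau^{2\tau}\|we^{-it\omega}g\|_2^2\,\frac{dt}t\lesssim\log\tau\times\begin{cases}\|g\|_B^2,&n=1,\\ \|g\|_2^2,&n\ge2.\end{cases}
\end{equation}
For $n=2$ there is nothing to prove.

For $n\ge3$ we use the classical trace estimate
\[ \int_{|x|\le R}\Big|\int_{|\xi|=\rho}e^{ix\cdot\xi}\phi\,d\sigma\Big|^2dx\lesssim R\int_{|\xi|=\rho}|\phi|^2d\sigma. \]
With Plancherel's theorem in $t$ and $\omega'\ge1$, it gives $\int_\R\int_{|x|\le R}|e^{-it\omega}g|^2\,dx\,dt\lesssim R\|g\|_2^2$. We divide by $R$ and sum over the dyadic values $1\le R\le2\tau$.

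For $n=1$ we split $\hat g$ into the two half-lines. Plancherel's theorem and $\omega'-1\ge U^2$ give
\[ \int_\R|(e^{-it\omega}g)(x_0\pm t)|^2dt\lesssim\|U^{-1}g\|_2^2,\qquad x_0\in\R. \]
Let $\Lambda\le1/2$ be dyadic. If $\lambda\le\Lambda$ and $t\le2\tau$, then $||x|-t|\le2\tau\Lambda^2$. We use the estimate above for the frequencies larger than $\Lambda$, and the conservation of the $L^2$ norm for the others. We get
\[ \int_\tau^{2\tau}\int_{\lambda\le\Lambda}|e^{-it\omega}g|^2dx\,\frac{dt}t\lesssim\Lambda^2\|U^{-1}P_{>\Lambda}g\|_2^2+\|P_{\le\Lambda}g\|_2^2\lesssim\Lambda\|g\|_B^2. \]
We divide by $\Lambda$ and sum over $\Lambda\gtrsim\tau^{-1/3}$. In both cases $w\sim1$ in the remaining region, so \eqref{kato} is proved.

Now we fix $p>2$ with $1/2-1/p<\delta/2$. Interpolating \eqref{kato} with the bound $w\lesssim t^{1/2}$, and summing over dyadic $\tau$, we see that
\[ \mathcal Tg=t^{-\frac1p-\frac\delta2}\,w\,e^{-it\omega}g \]
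maps $B$ to $L^p([2,\infty),L^2)$, and that $\mathcal TU^{1-s}$ maps $L^2$ to the same space. By duality, for any interval $I\subset[2,\infty)$,
\[ \Big\|\int_Ie^{it\omega}U\cR\,dt\Big\|_B\lesssim\Big\|\int_Ie^{it\omega}U^{1-s}\cR\,dt\Big\|_2\lesssim\|t^{\frac1p+\frac\delta2}w^{-1}\cR\|_{L^{p'}(I,L^2)}. \]
Since $p'<p$, Duhamel's formula and Theorem~\ref{thmB} give
\[ \sup_{[2,T]}\|z\|_B+\|t^{-\frac1p-\frac\delta2}wz\|_{L^pL^2}\lesssim\|z(2)\|_B+\|t^{\frac1p+\frac\delta2}w^{-1}\cR\|_{L^{p'}L^2}. \]
H\"older's inequality in $t$, on both sides, yields the first statement.

For the last statement, the homogeneous Strichartz estimate, its dual, and the retarded estimate from $L^2L^{q'}$ to $L^2L^q$ are in Theorem~\ref{thmC}. The two mixed retarded estimates follow from Theorem~\ref{thmB}, since $p'<2<p$.
\end{proof}

\section{Results for the nonlinear Boussinesq equation}\label{sec:results}

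At $t=0$ we have $W=S$. We measure the data by
\[ \|(u_0,u_1)\|_{\mathcal A}=\|v_0\|_{H^2}+\sum_\Gamma\|\Gamma v_0\|_B,\qquad v_0=u_0+i\omega^{-1}u_1. \]
This norm is finite if $u_0,u_1$ are Schwartz functions and $\int u_1\,dx=0$. Indeed, the Fourier transform of $\Gamma v_0$ is then bounded and rapidly decreasing.

\subsection{Supercritical powers}

\begin{theorem}\label{thm1}
Let $n=1,2,3$ and $\alpha>1+2/n$. Assume \eqref{f1}, and also \eqref{f2} if $n=3$. There exist $\e_0,\kappa>0$ such that, if $\e=\|(u_0,u_1)\|_{\mathcal A}\le\e_0$, then \eqref{NBQ} has a unique solution with $v=u+i\omega^{-1}u_t\in\mathcal C([0,\infty),H^2)$. It satisfies
\begin{equation}\label{decay}
\|u(t)\|_q\le C_q\,\e\,(1+t)^{-n(\frac12-\frac1q)},\qquad 2\le q<q_n,
\end{equation}
and there exists $v_+\in H^1$ such that
\begin{equation}\label{scattering}
\|v(t)-e^{-it\omega}v_+\|_{H^1}\le C\e\,(1+t)^{-\kappa/2}.
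\end{equation}
\end{theorem}

The proof is given in \S\ref{sec:proof1}.

\begin{remark}
The solution also satisfies \eqref{pointwise} with $M\lesssim\e$. In particular, $\|u(t)\|_\infty\lesssim\e t^{-1/3}$ for $n=1$, which is the rate of the linear equation when $\int u_0\,dx\ne0$.
\end{remark}

\begin{theorem}\label{thm2}
Let $n\ge4$, and assume \eqref{f1} with $1+2/n<\alpha<1+4/(n-2)$. Then the conclusion of Theorem~\ref{thm1} holds for radial data.
\end{theorem}

The proof is given in \S\ref{sec:proof2}.

\begin{remark}
Assumption \eqref{f1}, and the upper bound on $\alpha$ in Theorem~\ref{thm2}, are those of \cite{DEL}. The data in \cite{DEL} belong to unweighted spaces based on $L^{1+1/\alpha}$. We ask for more localization and for some angular regularity, and we make no claim below $\gamma(n)$ in those unweighted spaces.
\end{remark}

\subsection{Critical and subcritical powers}

\begin{theorem}\label{thm3}
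Let $n\ge1$, $f(u)=\pm|u|^{\alpha-1}u$ and $1<\alpha\le1+2/n$. Let $v\in\mathcal C([0,\infty),H^2)$ solve \eqref{eqv}, and assume that $\|v(t)-e^{-it\omega}v_+\|_{H^1}\to0$ for some $v_+\in H^1$. If $\alpha>2$, so that $n=1$, assume also that $\|u(t)\|_q=O(t^{-(1/2-1/q)})$ for some $q>\alpha$. Then $u=0$.
\end{theorem}

The proof is given in \S\ref{sec:proof3}. Since $q_1=4>3$, the additional assumption is contained in \eqref{decay}. Hence, for these nonlinearities, the conclusion of Theorems~\ref{thm1} and~\ref{thm2} fails for every nonzero datum.

\section{Proof of decay and scattering in dimension $n\le3$}\label{sec:proof1}

We multiply $f$ by a function in $\mathcal C_c^\infty((-1,1))$ which equals $1$ on $[-1/2,1/2]$. This is harmless, since we shall prove that $|u|\le1/2$. Now $f$ is globally Lipschitz, and \eqref{f1}, \eqref{f2} remain valid if $\alpha$ is decreased. So we may assume that $\alpha<2$ when $n=3$. We put
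\[ \kappa=\tfrac18\big(\alpha-1-\tfrac2n\big). \]

\subsection{Regularity of the solution}\label{sec:reg}

The Picard iterates for \eqref{eqv}, starting from $e^{-it\omega}v_0$, converge in $\mathcal C([0,T],L^2)$ for every $T$ to the unique solution. Differentiating the equation gives
\begin{equation}\label{diff}
\begin{split}
(\partial_t+i\omega)\Gamma v&=iU\,\Gamma F,\qquad \Gamma=\partial_t\ \text{ or }\ \Gamma\in\cG\setminus\{W\},\\
(\partial_t+i\omega)Sv&=iU\big((S-\jb D^{-2})F+(1+2A)v\big).
\end{split}
\end{equation}
The iterates satisfy the same equations, with $F$ computed on the previous iterate. By the chain rule and Gronwall's argument, they are bounded on $[0,T]$ in the following norms, in this order:
\begin{itemize}
\item the $L^2$ norms of $v$, $\partial_tv$ and $\Omega_{jk}v$;
\item the $H^2$ norm of $v$, by the equation, as in \cite{Kato}, and so its $L^\infty$ norm;
\item the $L^2$ norm of $Sv$ and, if $n=3$, that of $\Omega_{jk}^2v$, by Lemma~\ref{lem:second}.
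\end{itemize}
These bounds pass to the limit, and they are $O(\e)$ for $T=2$.

The right-hand sides in \eqref{diff} are thus of the form $Uh$, with $h\in L^\infty_{\rm loc}L^2$. It follows that $v\in\mathcal C([0,\infty),H^2)$. Since $Wv=Sv-itU(1+2A)v$, it also follows that
\begin{equation}\label{start}
M(t)=\sum_\Gamma\|\Gamma v(t)\|_B\ \text{ is continuous, and }\ M(t)+\|v(t)\|_{H^2}\lesssim\e\ \text{ for } t\le2.
\end{equation}
For $T\ge2$ we define the continuous function
\[ \cN=\cN(T)=\sup_{[2,T]}M(t)+\sum_\Gamma\|t^{-\frac12-\kappa}w\,\Gamma v\|_{L^2([2,T],L^2)}. \]
Our aim is to prove that $\cN\lesssim\e+\cN^\alpha$, uniformly in $T$.

\subsection{The source terms}

We write $|u|^{\alpha-1}=|u|^{2/n}|u|^{8\kappa}$. We apply the second bound in \eqref{pointwise} to the first factor, with a small $\delta$, and the first bound to the second factor. This gives
\begin{equation}\label{potential}
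|u|^{\alpha-1}\lesssim\cN^{\alpha-1}\,t^{-1-2\kappa}\,w^2,\qquad 2\le t\le T.
\end{equation}

By \eqref{diff}, $(\partial_t+i\omega)Wv=iU(W-\jb D^{-2})F$. Lemma~\ref{lem:dual} turns this into
\begin{equation}\label{normal}
(\partial_t+i\omega)(Wv-U\cB)=U\cR_W,
\end{equation}
where
\[ \cB=i\sum_lE'_l(D)(t\,b'_lF),\qquad \cR_W=i\sum_lE_l(D)(b_lZ_lF)-i\jb D^{-2}F. \]
For the other $\Gamma\in\cG$ we have $(\partial_t+i\omega)\Gamma v=U\cR_\Gamma$, with $\cR_\Gamma=i\Gamma F$.

We use Theorem~\ref{thmA} for the weight $w^{-2}$, then \eqref{chain}, \eqref{potential} and Lemma~\ref{lem:primal}. For $\Gamma=\Omega_{jk}^2$ we use Lemma~\ref{lem:second} instead of \eqref{chain}. The result is
\begin{equation}\label{source}
\sum_\Gamma\|w^{-1}\cR_\Gamma\|_2\lesssim\cN^{\alpha-1}t^{-1-2\kappa}\sum_\Gamma\|w\,\Gamma v\|_2.
\end{equation}
In particular, $\|t^{1/2+\kappa}w^{-1}\cR_\Gamma\|_{L^2L^2}\lesssim\cN^\alpha$.

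\subsection{The normal form term}

We claim that
\begin{equation}\label{boundary}
\|U\cB\|_B+\|wU\cB\|_2\lesssim\cN^\alpha,\qquad 2\le t\le T.
\end{equation}

If $n=2,3$, the left-hand side is at most $Ct\|wF\|_2$. For $n=2$, \eqref{Lq} gives $t\|u\|_{2\alpha}^\alpha\lesssim\cN^\alpha t^{2-\alpha}$. For $n=3$ we have $3\alpha<6$, so that \eqref{Lq} gives
\[ t\|wF\|_2\lesssim t\|u\|_{2\alpha}^\alpha+t^{\frac32}\|\jb x^{-\frac12}\|_{L^6(|x|\le t)}\|u\|_{3\alpha}^\alpha\lesssim\cN^\alpha t^{\frac{5-3\alpha}2}\log t. \]
Both bounds are $O(\cN^\alpha)$.

Let $n=1$. We first show that
\begin{equation}\label{half}
N^{\frac12}\|P_Ng\|_2\lesssim\|w^{-1}g\|_2+\|w\,\partial_xg\|_2.
\end{equation}
Let $\zeta=\zeta_0(\lambda/N)$, where $\zeta_0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Since $|\partial_x\lambda|\le(t\lambda)^{-1}\le\lambda^2$, we have $|\partial_x\zeta|\lesssim N$, and $\partial_x\zeta$ is supported where $\lambda\sim N$. Recalling that $w=\lambda^{-1/2}$, we obtain \eqref{half} from
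\[ N^{\frac12}\|P_Ng\|_2\lesssim N^{\frac12}\|(1-\zeta)g\|_2+N^{-\frac12}\|\partial_x(\zeta g)\|_2. \]

We apply \eqref{half} to $g=tb'_lF$ to bound the low frequency part of $\|U\cB\|_B$. For the other two norms, we write $U=E(D)\partial_x$ with $E\in\cM$. The terms in which $\partial_x$ falls on $b'_l(x/t)$ are controlled by $t^{-1}w\le w^{-1}$. By \eqref{potential}, the left-hand side of \eqref{boundary} is then at most
\[ Ct\big(\|w^{-1}F\|_2+\|w\,\partial_xF\|_2\big)\lesssim\cN^{\alpha-1}t^{-2\kappa}\big(\|wu\|_2+\|w^3\partial_xu\|_2\big). \]
Now \eqref{boundary} follows from \eqref{airy}.

\subsection{Proof of Theorem~\ref{thm1}}

\begin{proof}
We apply Lemma~\ref{lem:smoothing}, with $\delta=\kappa$, to $Wv-U\cB$ and to the other $\Gamma v$. By \eqref{start}, \eqref{source} and \eqref{boundary},
\[ \cN(T)\le C\e+C\cN(T)^\alpha,\qquad T\ge2. \]
Since $\cN(2)\lesssim\e$, continuity gives $\cN(T)\lesssim\e$ for all $T$, if $\e_0$ is small.

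Lemma~\ref{lem:decay} and \eqref{start} now give \eqref{decay}, and $|u|\lesssim\e$. So $u$ solves the equation with the original $f$. Uniqueness holds because $H^2\subset L^\infty$ and $f$ is locally Lipschitz.

Finally, let $2\le t<t'$. We apply Lemma~\ref{lem:smoothing} with $\delta=\kappa/2$ and zero data, to the sources $\cR_I$ and $\cR_{\partial_j}$ restricted to $[t,t']$. By \eqref{source},
\begin{equation}\label{cauchy}
\|e^{it'\omega}v(t')-e^{it\omega}v(t)\|_{H^1}\lesssim\e^\alpha t^{-\kappa/2}.
\end{equation}
This gives $v_+$ and \eqref{scattering}.
\end{proof}

\section{Proof of decay and scattering for radial solutions}\label{sec:proof2}

For $n\ge4$ we have no pointwise bound near the origin, so we use Strichartz norms there.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $q=q_n$ and $V=|u|^{\alpha-1}$, and let $\kappa$ be as in \S\ref{sec:proof1}. We first replace $f$ by
\[ f_R(a)=f(\max\{-R,a\wedge R\}). \]
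This function is globally Lipschitz, and it satisfies \eqref{f1} uniformly in $R$. The argument in \S\ref{sec:reg} only used the $L^\infty$ bound for $\Omega_{jk}^2v$. So it gives a global radial solution in $\mathcal C([0,\infty),H^2)$, for which $M(t)$ is continuous.

By \eqref{diff} and Theorem~\ref{thmC}, the functions $v,\nabla v,\partial_tv,Sv$ belong to $L^2_{\rm loc}L^q$. The same is true of $\omega v=i\partial_tv+UF$, and so of $Wv$. From now on, the constants do not depend on $R$.

\emph{Bounded time intervals.} Since $q/(\alpha-1)>n/2$, H\"older's and Sobolev's inequalities give
\begin{equation}\label{subcritical}
\|V\|_{L^{n/2}+L^\infty}\lesssim\|u\|_{H^1}^{\alpha-1},\qquad \|F\|_2\lesssim\|u\|_{H^1}^{\alpha-1}\|u\|_{H^2}.
\end{equation}
Hence, on an interval of length $2$ where $\|u\|_{H^1}$ is small, multiplication by $V$ has small norm from $L^\infty L^2\cap L^2L^q$ to $L^1L^2+L^2L^{q'}$. We apply Theorem~\ref{thmC} to \eqref{diff}, first for $v$ and $\nabla v$ with a continuity argument, then for $\partial_tv$, and then for $Sv$. The factor $U$ in the sources controls the $B$ norms. This proves \eqref{start}.

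\emph{The source terms.} We put $\|g\|_Y=\|wg\|_2+t^{1/2}\|g\|_q$, and we redefine
\[ \cN(T)=\sup_{[2,T]}M(t)+\sum_\Gamma\big\|t^{-\frac12-\kappa}\|\Gamma v\|_Y\big\|_{L^2([2,T])}. \]
By Lemma~\ref{lem:decay}, \eqref{potential} holds for $|x|\ge1$. Using \eqref{dyadic} with $n\sigma$ close to $1$, and Bernstein's inequality, we also get
\begin{equation}\label{beyond}
\|u\|_p\lesssim\cN t^{-1+\delta},\qquad q\le p<\frac{2n}{n-4},\quad\delta>0,
\end{equation}
where the upper bound on $p$ is $\infty$ if $n=4$.

Since $\alpha-1<4/(n-2)$ and $4(n-4)<(n-2)^2$, we may fix $a>\max\{n/2,q\}$ with $a(\alpha-1)<2n/(n-4)$. Then \eqref{beyond} gives
\begin{equation}\label{ball}
\|V\|_{L^a(|x|\le1)}\lesssim\cN^{\alpha-1}t^{-2\kappa}.
\end{equation}
In the definition of $\cR_\Gamma$, we split $F$ and its derivatives into their restrictions to $|x|>1$ and to $|x|\le1$. This gives $\cR_\Gamma=\cR+\cR'$. By \eqref{chain}, \eqref{potential}, \eqref{ball} and Lemma~\ref{lem:primal},
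\begin{equation}\label{source2}
\|t^{\frac12+\kappa}w^{-1}\cR\|_{L^2L^2}+\|t^\kappa\cR'\|_{L^2L^{q'}}\lesssim\cN^\alpha.
\end{equation}

\emph{The normal form term.} We have $\|U\cB\|_B\lesssim t\|u\|_{2\alpha}^\alpha\lesssim\cN^\alpha$. Here we used \eqref{Lq} if $2\alpha<q$, and \eqref{beyond} otherwise. We claim that
\begin{equation}\label{boundary2}
\|U\cB\|_Y\lesssim\|tVu\|_Y\lesssim\cN^{\alpha-1}Q,\qquad Q=\sum_\Gamma\|\Gamma v\|_Y.
\end{equation}
In the region $|x|>t/2$ this follows from \eqref{potential}, because $w\sim1$ there.

In the region $|x|\le t/2$, the function $tu$ agrees with $g=t\chi(y)u$. By \eqref{group},
\[ -2it\chi\,\partial_j\partial_kv=y_jT_kv-\chi J_j\partial_kv-T_kG^0_j(D)v. \]
The commutator of $\Gamma\in\cG$ with $G^0_j$ is a multiplier in $\cM$. So Lemma~\ref{lem:primal} and \eqref{Jd} give $\|\nabla g\|_Y+\|\nabla^2g\|_Y\lesssim Q$.

For $|x|\ge1$ we have $|g(x)|\le|x|\int_1^t|\nabla g(\tau x)|\,d\tau$. Moreover, $\|h(\tau\,\cdot)\|_Y\le\tau^{-1}\|h\|_Y$ for $\tau\ge1$, since $w(t,x/\tau)^2\le\tau w(t,x)^2$ and $n\ge4$. With Poincar\'e's inequality on the ball $|x|\le2$, we deduce
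\[ \big\|\mathbf 1_{|x|\ge1}\,g/|x|\big\|_Y+t^{\frac12}\|g\|_{W^{2,q}(|x|\le1)}\lesssim Q\log t. \]
For $1\le|x|\le t/2$, \eqref{potential} gives $V\lesssim\cN^{\alpha-1}t^{-2\kappa}/|x|$. On the unit ball, $w\sim t^{1/2}$ and $\|Vg\|_{L^q}\lesssim\|V\|_{L^a}\|g\|_{W^{2,q}}$, so we may use \eqref{ball}. The factor $t^{-2\kappa}$ absorbs $\log t$, and \eqref{boundary2} follows.

Lemma~\ref{lem:smoothing}, with \eqref{source2} and \eqref{boundary2}, now gives $\cN\lesssim\e+\cN^\alpha$. As in \S\ref{sec:proof1}, we obtain $\cN\lesssim\e$, \eqref{decay} and \eqref{cauchy}, uniformly in $R$.

\emph{Removal of the truncation.} For $R'>R$ we have $|f_R(u)-f_{R'}(u)|\lesssim R^{\alpha+1-q}|u|^{q-1}$, and $\alpha+1<q$. So this difference tends to zero in $L^{q'}$ as $R\to\infty$, uniformly on bounded sets of $H^1$. By \eqref{subcritical} and Theorem~\ref{thmC}, the approximate solutions converge in $\mathcal C([0,T],L^2)$, for every $T$, to a solution $v$ of \eqref{eqv}. Estimates \eqref{decay} and \eqref{cauchy} pass to the limit.

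The $H^1$ norm stays small, so the argument for bounded time intervals may be iterated. It gives $v\in L^\infty_{\rm loc}H^2$ and $\partial_tv\in L^\infty_{\rm loc}L^2\cap L^2_{\rm loc}L^q$. Then $F$ is continuous in $L^2$, and so is $\partial_tv$, by \eqref{diff} and Theorem~\ref{thmC}. Hence $v\in\mathcal C([0,\infty),H^2)$. Uniqueness follows from \eqref{subcritical} and Theorem~\ref{thmC}, applied to the difference of two solutions.
\end{proof}

\section{Proof of the optimality of the exponent}\label{sec:proof3}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The map $G$ is a diffeomorphism from $\R^n\setminus\{0\}$ onto $\{|y|>1\}$, with positive definite differential. Let $\Xi$ be its inverse, and let $\varphi(y)=y\cdot\Xi(y)-\omega(\Xi(y))$. Then $\nabla\varphi=\Xi\ne0$.

If $\hat\psi\in\mathcal C_c^\infty(\R^n\setminus\{0\})$, the stationary phase formula gives
\begin{equation}\label{asymptotic}
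t^{\frac n2}(e^{-it\omega}\psi)(ty)=e^{it\varphi(y)}\mathcal K\psi(y)+o(1)\quad\text{in } L^1_y\cap L^\infty_y.
\end{equation}
Here $\mathcal K\psi=c_n|\det\nabla\Xi|^{1/2}\,\hat\psi\circ\Xi$, extended by zero to $|y|\le1$. The operator $\mathcal K$ is unitary from $L^2(\R^n)$ onto $L^2(\{|y|>1\})$. By density, \eqref{asymptotic} holds in $L^2_y$ for every $\psi\in L^2$.

Let $a=\mathcal Kv_+$ and $\tilde u(t,y)=t^{n/2}u(t,ty)$. Then $\tilde u-\Re(e^{it\varphi}a)\to0$ in $L^2$. We claim that this convergence also holds in $L^\alpha_{\rm loc}$. If $\alpha\le2$ this is clear, and we put $q=2$. If $\alpha>2$, then $\tilde u$ is bounded in $L^q$ by assumption. Since $a$ is the weak limit of $2e^{-it\varphi}\tilde u$ on $\{|y|>1\}$, we have $a\in L^q$, and the claim follows by interpolation. In both cases, $f(\tilde u)$ is bounded in $L^{q/\alpha}$, with $q/\alpha\ge1$.

Let $b\in\mathcal C_c^\infty(\{|y|>1\})$ and $h=e^{-it\omega}\mathcal K^{-1}b$. By \eqref{eqv} and \eqref{asymptotic},
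\[ \begin{split}
\frac d{dt}\Im\int v\,\overline{U^{-1}h}\,dx&=\int f(u)\Re h\,dx\\
&=t^{-\frac{n(\alpha-1)}2}\Big(\int f\big(\Re(e^{it\varphi}a)\big)\Re(e^{it\varphi}b)\,dy+o(1)\Big).
\end{split} \]
The last integrand has the form $\Psi(y,t\varphi(y))$, where $\Psi$ is continuous and $2\pi$-periodic in its second variable, and $|\Psi|\le|a|^\alpha|b|\in L^1$. We approximate $\Psi$ by its Fej\'er sums. Since $\nabla\varphi\ne0$, the Riemann-Lebesgue lemma shows that the integral converges to the integral of the mean value of $\Psi$. This limit is
\[ \pm c_\alpha\int|a|^{\alpha-1}\Re(\bar ab)\,dy,\qquad c_\alpha=\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^{\alpha+1}d\theta>0. \]
The function $\int v\,\overline{U^{-1}h}\,dx$ is bounded, while $t^{-n(\alpha-1)/2}$ is not integrable at infinity. So the limit vanishes for every $b$. Hence $a=0$ and $v_+=0$, that is, $\|v(t)\|_{H^1}\to0$.

Since $v\in\mathcal C([0,\infty),H^2)\cap\mathcal C^1([0,\infty),L^2)$, the energy
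\[ \frac12\|v\|_{H^1}^2\mp\frac1{\alpha+1}\|u\|_{\alpha+1}^{\alpha+1} \]
is conserved, and so it is zero. By Sobolev's inequality, there is $c_0>0$ such that $\|v(t)\|_{H^1}$ never belongs to $(0,c_0]$. This norm is continuous and tends to zero, so it vanishes identically.
\end{proof}

\end{document}
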